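\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem*{theorem*}{Theorem}
\newcommand{\C}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\Q}{\mathcal Q}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\renewcommand{\O}{\mathcal O}
\newcommand{\bg}{\bar g}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Ss}{SS}
\DeclareMathOperator{\nd}{\overline{deg}}

\begin{document}

\title{The range of irreducibility of nested Quot schemes on curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
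\subjclass[2020]{14H60}
\keywords{Quot schemes, nilpotent Higgs fields}

\begin{abstract}
Let $E$ be a semistable bundle of rank $r$ on a smooth projective complex curve of genus $g\geqslant1$. We give explicit linear inequalities in $(d_1,d_2)$ under which the nested Quot scheme $\Q^{k_1,k_2}_{d_1,d_2}(E)$ is an integral local complete intersection of the expected dimension. When $E$ is trivial and $k_1\leqslant r-2$, these inequalities are also necessary. For an arbitrary bundle and chains of any length, we prove irreducibility, normality and local factoriality once every degree exceeds one explicit bound.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $C$ is a smooth projective complex curve of genus $g\geqslant 1$, with canonical bundle $\omega$, and $E$ is a vector bundle on $C$ of rank $r$ and degree $e$. Fix integers $r>k_1>\dots>k_l>0$ and $d_1,\dots,d_l$. The nested Quot scheme $\Q(E)=\Q^{k_1,\dots,k_l}_{d_1,\dots,d_l}(E)$ is the moduli space of chains $E\twoheadrightarrow F_1\twoheadrightarrow\dots\twoheadrightarrow F_l$ with $\rk F_i=k_i$ and $\deg F_i=d_i$. Put
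\[
\delta_i=d_i-k_ie/r,\qquad n_i=k_{i-1}-k_i\qquad(k_0=r,\ k_{l+1}=0).
\]
The expected dimension of $\Q(E)$ is
\[
N=\sum_{i=1}^l(n_i+n_{i+1})\delta_i-(g-1)\sum_{i<j}n_in_j .
\]

For $l=1$ and $d_1\gg0$, irreducibility is due to Bertram, Daskalopoulos and Wentworth \cite{BDW} for trivial $E$, and to Popa and Roth \cite{PR} in general. Normality and local factoriality are due to Gangopadhyay and Sebastian \cite{GS}. For larger $l$, Holla \cite{Hol} treats the open locus where all $F_i$ are locally free, assuming that the slopes of the successive subquotients increase rapidly. Virtual classes and integrals on $\Q(E)$ are studied in \cite{MR} and \cite{OSX}.

The closest earlier work is that of Rasul and Sebastian \cite{RS}. They show that $\Q(E)$ is an integral local complete intersection of dimension $N$ in two regimes: $d_1\gg\dots\gg d_l\gg0$, and $l=2$ with $d_2\gg d_1\gg0$. They obtain normality in the first regime, and in the second when $k_1+k_2>r$ and $k_1-k_2\geqslant2$. Their bounds are not explicit, and they do not cover degrees of comparable size. They ask whether the second regime extends to $l>2$.

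Our main result determines the range for $l=2$. Consider the inequalities
\begin{gather}
\delta_i\geqslant \max(k_i,r-k_i)(g-1)+r-1\qquad(i=1,2),\label{I}\\
(k-k_2)\delta_1+(k_1-k)\delta_2\geqslant gk(r-k)-(g-1)(k-k_2)(k_1-k),\label{II}
\end{gather}
where \eqref{II} is imposed for every integer $k$ with $k_2<k\leqslant k_1$.

\begin{theorem*}[Theorem \ref{main}, Theorem \ref{sharp}]
Let $l=2$ and let $E$ be semistable.
\begin{enumerate}
\item If \eqref{I} and \eqref{II} hold, then $\Q(E)$ is a nonempty local complete intersection of pure dimension $N$.
\item If they all hold strictly, then $\Q(E)$ is integral.
\item Let $E=\O_C^{\oplus r}$, $k_1\leqslant r-2$ and $d_1,d_2\geqslant0$. Then $\dim \Q(E)=N$ if and only if the inequalities hold, and $\Q(E)$ is irreducible of dimension $N$ if and only if they all hold strictly.
\end{enumerate}
\end{theorem*}

The range need not be a quadrant. For example, in genus $2$ the scheme $\Q^{12,10}_{d_1,d_2}(\O_C^{\oplus22})$ is irreducible of the expected dimension exactly when
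\[
d_1\geqslant121,\qquad d_2\geqslant34,\qquad d_1+d_2\geqslant242.
\]

The second result applies to every $E$ and every $l$. It imposes no relation between the degrees and no condition on the ranks, so it covers the regime $d_l\gg\dots\gg d_1\gg0$ asked about in \cite{RS}.

\begin{theorem*}[Theorem \ref{uniform}]
Let $\lambda=\mu_{\max}(E)-\mu_{\min}(E)$ and $c\geqslant2$. If $\delta_i\geqslant r(r+2)(g+\lambda)+c$ for all $i$, then $\Q(E)$ is an irreducible normal local complete intersection of dimension $N$, whose singular locus has codimension at least $c$. It is locally factorial if $c\geqslant4$.
\end{theorem*}

The order of magnitude $gr^2$ cannot be lowered, by part (3) above with $k_1=k_2+1=\lfloor r/2\rfloor$. Corollary \ref{normal} gives a further normality criterion for $l=2$. We do not prove normality in the whole range of part (2). We also do not determine the optimal range when $k_1=r-1$ or $l\geqslant3$.

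The method is to let $E$ vary. The total space of the resulting family is smooth, and its critical covectors are nilpotent Higgs fields, as observed by Laumon \cite{Lau88,Lau90}. Section 2 sets up this family. Section 3 controls the cohomology of all fibers of a proper morphism by its critical covectors. Section 4 proves the second theorem by a direct count. Section 5 estimates the critical covectors for $l=2$ and proves parts (1) and (2) of the first theorem, and Section 6 proves part (3).

\medskip
\noindent{\bf Notations.}
Put $\bg=g-1$ and $s_i=r-k_i$. We view a point of $\Q(E)$ as the chain of kernels $0=S_0\subset S_1\subset\dots\subset S_{l+1}=E$, and write $G_i=S_i/S_{i-1}$. For a coherent sheaf $A$ let $\nd A=\deg A-\frac er\rk A$. Thus $\rk S_i=s_i$, $\rk G_i=n_i$ and $\nd S_i=-\delta_i$. The Euler form is
\[
\chi(A,B)=\rk A\,\nd B-\rk B\,\nd A-\bg\rk A\rk B=-\chi(B,A\otimes\omega),
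\]
and $N=\sum_{i<j}\chi(G_i,G_j)$.

\section{Preliminaries}

In the following counts, dimensions are dimensions of stacks, and the ranks and degrees of all sheaves are fixed.

\begin{lemma}\label{count}
\begin{enumerate}
\item For a fixed sheaf $A$, the inclusions $A\subset S$ form a stack of dimension $-\chi(S/A,S)$.
\item For a fixed map $\alpha:A\to B$, the factorizations $A\hookrightarrow S\twoheadrightarrow B$ of $\alpha$ form a stack of dimension $-\chi(S/A,K)$, where $K=\ker(S\to B)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The sheaf $S/A$ moves in a stack of dimension $-\chi(S/A,S/A)$, and its extensions by $A$ form a stack of dimension $-\chi(S/A,A)$.

(2) The choice of $K\supset\ker\alpha$ contributes $-\chi(K/\ker\alpha,K)$. It determines $A+K$, the pushout of $A$ and $K$ over $\ker\alpha$. Then $S$ is an extension of $\coker\alpha$ by $A+K$, together with an identification of $S/K$ with $B$ as extensions of $\coker\alpha$ by $\alpha(A)$. These choices form a torsor under the stack of extensions of $\coker\alpha$ by $K$, so they contribute $-\chi(\coker\alpha,K)$.
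\end{proof}

Fix $\lambda\geqslant0$. The bundles of rank $r$ and degree $e$ with $\mu_{\max}-\mu_{\min}\leqslant\lambda$ form a bounded open substack of the stack of bundles. The usual Quot construction presents it as $[T/G]$, with $T$ a smooth irreducible variety and $G$ a general linear group.

Let $\cL$ be the stack of chains $S_1\subset\dots\subset S_l\subset E$ with $E\in[T/G]$. It is open in an iterated vector bundle stack over the product of the stacks of the coherent sheaves $G_i$; see \cite{Lau90} and \cite[Section 3]{GHS}. Hence $\cL$, if nonempty, is smooth and irreducible, and
\[
\dim\cL=-\sum_{i=1}^{l+1}\chi(G_i,S_i)=N+r^2\bg .
\]
By base change we get a projective morphism
\begin{equation}\label{family}
\pi:X\to T,
\end{equation}
whose fibers are the schemes $\Q(E)$, with $X$ smooth of dimension $\dim T+N$. So every component of $\Q(E)$ has dimension at least $N$, and $\Q(E)$ is a local complete intersection if its dimension is $N$. If all fibers have dimension $N$, then $\pi$ is flat.

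At a point $p\in T$ representing $E$, the dual of the Kodaira--Spencer map embeds $\Hom(E,E\otimes\omega)$ in $T_p^*T$.

\begin{lemma}\label{higgs}
The covectors annihilating the image of $d\pi$ at $S_\bullet\in\Q(E)$ are the maps $\phi:E\to E\otimes\omega$ with $\phi(S_{i+1})\subset S_i\otimes\omega$ for $0\leqslant i\leqslant l$.
\end{lemma}
\begin{proof}
The image of $d\pi$ consists of the vectors whose Kodaira--Spencer class is the last component of an element of the kernel of the difference map
\[
\partial:\bigoplus_{i=1}^{l+1}\Ext^1(S_i,S_i)\to\bigoplus_{i=1}^{l}\Ext^1(S_i,S_{i+1}).
\]
So its annihilator consists of the $\phi$ with $(0,\dots,0,\phi)$ in the image of $\partial^*$. By Serre duality, this means that there are maps $v_i:S_{i+1}\to S_i\otimes\omega$ with $v_0=0$, $v_i|_{S_i}=v_{i-1}$ and $v_l=\phi$.
\end{proof}

We use the theorem of Mukai and Sakai \cite{MuS}: for $0<s<\rk V$, a bundle $V$ has a subbundle $S$ of rank $s$ with $\mu(V/S)-\mu(S)\leqslant g$.

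\begin{lemma}\label{nonempty}
If $\delta_i\geqslant gk_i$ for all $i$, then $\Q(E)$ is nonempty.
\end{lemma}
\begin{proof}
Choose $S_l,\dots,S_1$ in turn with $\mu(S_{j})-\mu(S_{j-1})\leqslant gn_j/s_j$. Then $-\nd S_i\leqslant s_i\sum_{j>i}gn_j/s_j\leqslant gk_i$. Any one $d_i$ can now be raised by $1$, by replacing $S_i$ with a subsheaf of colength one containing $S_{i-1}$.
\end{proof}

\begin{lemma}\label{connected}
If all fibers of $\pi$ have the same number $\nu\geqslant1$ of connected components, then $\nu=1$.
\end{lemma}
\begin{proof}
Restricting to the semistable locus, we may assume $\lambda=0$. Let $X\to T'\to T$ be the Stein factorization. The map $T'\to T$ is a finite surjection of normal varieties whose fibers all have $\nu$ points, so it is \'etale.

Fix a determinant $\xi$, and restrict to the corresponding locus $T_\xi\subset T$. Its good quotient by $G$ is the moduli space $SU_C(r,\xi)$. The stabilizers $\operatorname{Aut}(E)$ are connected, so they act trivially on the fibers of $T'_\xi\to T_\xi$. By Kempf's descent lemma \cite[Th\'eor\`eme 2.3]{DN}, this cover descends to an \'etale cover of $SU_C(r,\xi)$. That variety is normal, projective and unirational, hence simply connected by \cite{Ser} applied to a resolution. So $X_\xi=\pi^{-1}(T_\xi)$ has $\nu$ connected components.

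On the other hand, coherent sheaves of given positive rank and given determinant form an irreducible stack. Hence the map $\cL\to\operatorname{Pic}^e(C)$ given by $\bigotimes\det G_i$ has irreducible fibers, and $X_\xi$ is connected.
\end{proof}

\section{Cohomology of the fibers of a proper morphism}

In this section $\pi:X\to T$ is any proper morphism of smooth irreducible complex varieties, $N=\dim X-\dim T$, and $\FF$ is any field. Let
\[
Z=\{(x,\phi)\in X\times_TT^*T:\ \phi\circ d\pi_x=0\},
\]
with its projection $\varpi:Z\to T^*T$. Put $\cK=R\pi_*\FF[\dim X]$ and $\cP^i={}^pH^i(\cK)$. We need the following standard facts \cite[Chapters V, VIII, X]{KS}.
\begin{enumerate}
\item[(S1)] The singular support $\Ss(\cK)=\bigcup_i\Ss(\cP^i)$ lies in $\varpi(Z)$. Each $\Ss(\cP^i)$ is closed, conic and of pure dimension $\dim T$, and equals $\Ss(\cP^{-i})$ by Verdier duality. Over an open set where it lies in the zero section, $\cP^i$ is a local system placed in degree $-\dim T$.
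\item[(S2)] The normalized vanishing cycle functor $\Phi$ preserves perversity and commutes with proper direct image. Let $\phi\in T_p^*T$ be a general point of a component $\Lambda$ of $\Ss(\cP^i)$. Let $h$ be a holomorphic germ with $h(p)=0$ and $dh_p=\phi$, such that the graph of $dh$ is transverse to $\Lambda$. Then $H^i(\Phi_h\cK)_p\neq0$.
\item[(S3)] If the conormal bundle of a submanifold $T_1\subset T$ meets $\Ss(\cP^i)$ only in the zero section, then $\cP^i|_{T_1}[-\operatorname{codim}T_1]$ is perverse.
\end{enumerate}

The idea of bounding stalks through the singular support is taken from Migliorini and Shende \cite[Section 5]{MS}, who build on work of Massey. Sawin \cite{Saw} uses it on the stack of bundles. The following version also keeps track of the perverse degree.

\begin{proposition}\label{micro}
Suppose that the locus $\phi\neq0$ in $Z$ is a finite union of constructible sets $Z_\tau$, and that
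\[
\dim Z_\tau-\dim T+\dim\big(\overline{\varpi(Z_\tau)}\cap T_p^*T\big)\leqslant b
\]
for all $\tau$ and all $p\in T$. Then $R^j\pi_*\FF$ is a local system whenever $|j-N|>b$.
\end{proposition}
\begin{proof}
Let $\Lambda$ be a component of $\Ss(\cP^i)$ other than the zero section, and choose $p,\phi,h$ as in (S2). Then
\[
H^i\big(\pi^{-1}(p),\Phi_{h\circ\pi}\FF[\dim X]\big)\neq0 .
\]
The coefficient complex is the restriction of a perverse sheaf, so it lies in perverse degrees $\leqslant0$. It is supported on the compact variety $\varpi^{-1}(\phi)$. Therefore $i\leqslant\dim\varpi^{-1}(\phi)$, and by (S1) the same holds for $-i$. As $\phi$ is general in $\Lambda$, there is a $\tau$ with $\Lambda\subset\overline{\varpi(Z_\tau)}$ and $\dim\varpi^{-1}(\phi)\leqslant\dim Z_\tau-\dim T$. Hence
\begin{equation}\label{amp}
|i|+\dim(\Lambda\cap T_p^*T)\leqslant b\qquad\text{for every }p\in T.
\end{equation}

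Now let $p$ be any point near which $\cP^i$ is not a shifted local system, and put $m=\dim(\Ss(\cP^i)\cap T_p^*T)$. Then $m\geqslant1$, and $|i|+m\leqslant b$ by \eqref{amp}. A general $m$-dimensional germ $T_1$ through $p$ satisfies the hypothesis of (S3). So $\mathcal H^{a-\dim T}(\cP^i)_p$ vanishes unless $0\leqslant a\leqslant m$, and for such $a$ we have $|a+i|\leqslant b$.

Consider the spectral sequence
\[
E_2^{a,i}=\mathcal H^{a-\dim T}(\cP^i)\ \Longrightarrow\ R^{N+a+i}\pi_*\FF .
\]
We have shown that $E_2^{0,i}$ is a local system if $|i|>b$, and that $E_2^{a,i}=0$ if $a>0$ and $a+|i|>b$. Terms with $a<0$ vanish. So for $|j-N|>b$ the only term contributing to $R^j\pi_*\FF$ is the local system $E_2^{0,j-N}$, and all differentials into or out of it are zero.
\end{proof}

\section{Irreducibility of nested Quot schemes when all $d_i\gg0$}

\begin{theorem}\label{uniform}
Let $\mu_{\max}(E)-\mu_{\min}(E)\leqslant\lambda$ and $c\geqslant2$. Assume that $\delta_i\geqslant r(r+2)(g+\lambda)+c$ for all $i$. Then $\Q(E)$ is an irreducible normal local complete intersection of dimension $N$, with singular locus of codimension at least $c$. It is locally factorial if $c\geqslant4$.
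\end{theorem}
\begin{proof}
Let $S_\bullet\in\Q(E)$ be a point at which the morphism \eqref{family} is not smooth, and take $\phi\neq0$ as in Lemma \ref{higgs}. The subsheaf $\phi(E)\otimes\omega^{-1}\subset S_l$ has slope at least $\mu(E)-\lambda-2\bg$. By the theorem of Mukai and Sakai, it contains a line bundle $L$ with $\nd L\geqslant-(\lambda+3g-2)$.

Put $L_i=L\cap S_i$. We count the triples $(E,S_\bullet,L)$ for which the ranks and degrees of the $L_i$ are given. First choose the chain $L_\bullet$. Then choose each $S_i$ in turn, containing the pushout $S_{i-1}+L_i$. By Lemma \ref{count}(1), the stack of triples has dimension at most
\[
\dim\cL+\sum_i\chi(L_i/L_{i-1},S_i/L_i).
\]
Let $j$ be the first index with $L_j\ne0$, and let $\ell_i$ be the length of $L_i/L_{i-1}$ for $i>j$. The last sum equals
\[
-\delta_j-s_j\nd L-(s_j-1)\bg-\sum_{i>j}\ell_i(s_i-1-s_j),
\]
which is at most $-\delta_j+r(\lambda+2g)$.

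The triples with a given $E$ form a scheme whose dimension exceeds that of the stack by at most $\dim\operatorname{Aut}(E)$. We have $\dim\operatorname{Aut}(E)\leqslant r^2(\lambda+1)$, because $\Hom(E,E(-D))=0$ when $\deg D>\lambda$. So the locus in $\Q(E)$ where $\pi$ is not smooth has dimension at most
\[
N+r^2(g+\lambda)+r(\lambda+2g)-\min_j\delta_j\leqslant N-c.
\]
Every component of $\Q(E)$ has dimension at least $N$, so each is generically smooth of dimension $N$. Thus $\Q(E)$ is a local complete intersection, and it is normal by Serre's criterion. It is nonempty by Lemma \ref{nonempty}.

This applies to every fiber of $\pi$. So $\pi$ is flat and proper with reduced fibers, and the number of connected components of the fibers is constant. By Lemma \ref{connected}, $\Q(E)$ is connected, hence irreducible. Finally, a local complete intersection that is regular in codimension $3$ is locally factorial \cite[XI, 3.14]{SGA2}.
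\end{proof}

\section{Irreducibility of nested Quot schemes of semistable bundles}

From now on $l=2$ and $\lambda=0$, so $E$ is semistable. We bound the two dimensions that occur in Proposition \ref{micro}. For a nilpotent $\phi:E\to E\otimes\omega$, let $2o(\phi)$ be the generic rank of $[\,\cdot\,,\phi]:\End E\to\End E\otimes\omega$, where $\End E=E^\vee\otimes E$. If $e_j$ is the rank of $\ker\phi^j/\ker\phi^{j-1}$, then $o(\phi)=\sum_{i<j}e_ie_j$.

\begin{lemma}\label{clifford}
The nilpotent $\phi\in\Hom(E,E\otimes\omega)$ with $o(\phi)\leqslant o$ form a set of dimension at most $(g+1)o$.
\end{lemma}
\begin{proof}
We may fix the ranks and degrees of the subbundles $\ker\phi^j$ and assume $o(\phi)=o$. Consider the smooth fibration over $C$ whose fiber at $x$ consists of pairs $(K_\bullet,\varphi)$, where $K_\bullet$ is a flag of these ranks in $E_x$ and $\varphi(K_j)\subset K_{j-1}\otimes\omega_x$. Each $\phi$, with its flag of kernels, is a section of this fibration. It suffices to bound $h^0(\cN)$, where $\cN$ is the normal bundle of such a section.

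Let $\mathfrak n\subset\End E$ be the subbundle, of rank $o$, of maps that lower the flag. The exact sequence
\[
0\to\mathfrak n\otimes\omega\to\cN\to\mathfrak n^\vee\to0
\]
shows that $\cN$ has rank $2o$ and degree $2o\bg$. The action of $GL(E_x)$ and the projection to $\varphi$ give maps
\[
\End E\to\cN\to\End E\otimes\omega
\]
with composite $[\,\cdot\,,\phi]$, which has rank $2o$. So the first map is generically surjective and the second is injective. Since $\End E$ is semistable of degree $0$, all Harder--Narasimhan slopes of $\cN$ lie in $[0,2\bg]$.

A semistable bundle $V$ with slope in this interval satisfies Clifford's inequality $h^0(V)\leqslant\frac12\deg V+\rk V$; see \cite[Theorem 2.1]{BGN}, the case $g=1$ being immediate. Therefore $h^0(\cN)\leqslant o\bg+2o$.
\end{proof}

Let $(S_\bullet,\phi)$ be as in Lemma \ref{higgs}, with $\phi\neq0$. We stratify by images and kernels, as is usual for the nilpotent cone \cite{Lau88,Boz}. The sheaf $M=\phi(E)\otimes\omega^{-1}\subset S_2$ has the filtration $0=M_0\subset M_1\subset\dots\subset M_5=M$, where
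\begin{align*}
M_1&=\phi(M)\otimes\omega^{-1},& M_2&=\phi(S_2)\otimes\omega^{-1},\\
M_3&=M\cap S_1,& M_4&=M\cap\ker\phi .
\end{align*}
Put $P_j=M_j/M_{j-1}$, so that $P_5\cong P_1\otimes\omega$. The \emph{type} $\tau$ of $(S_\bullet,\phi)$ is the list of ranks and degrees of the $P_j$. The locus $\phi\ne0$ in $Z$ is the union of finitely many constructible sets $Z_\tau$, one for each type that occurs.

Write $(\rho_1,\dots,\rho_5)=(t,u,w,v,t)$ for the ranks of the $P_j$, and set
\begin{gather*}
m=t+u+v+w,\qquad\rho=m+t,\\
x_j=\nd P_j+\bg\rho_j,\qquad y=x_4+x_5-x_1-x_2 .
\end{gather*}
Then $x_5=x_1+2t\bg$. Since $\rk\phi=\rho$, $\rk\phi^2=t$ and $\phi^3=0$, we have
\begin{equation}\label{o}
o:=o(\phi)=m(r-m)+t(r-\rho).
\end{equation}
Put $S'=S_1+M$ and $S''=S_2\cap\ker\phi$. Define $f_1,f_2,f_3$ and $a$ by
\begin{gather*}
n_1=t+u+w+f_1,\qquad n_2=t+u+v+f_2,\qquad n_3=t+v+w+f_3,\\
a=f_1-f_3 .
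\end{gather*}
All $f_i$ are nonnegative, because $M_3\subset S_1$, $S_1+M_4\subset S''$, and $G_3$ surjects onto $(M/M_2)\otimes\omega$. Note that $r=2m+t+f_1+f_2+f_3$.

\begin{lemma}\label{Delta}
We have $\dim Z_\tau\leqslant\dim X-\Delta$, where $\Delta$ is the integer given by
\begin{align*}
\Delta-\bg o={}&(\rho+u-v)\delta_1+(\rho+v-u)\delta_2+a\sum_jx_j-vx_1+ux_5\\
&+(f_2-w)y+\bg\big(2uv+w(t+u+v)-\rho r\big).
\end{align*}
\end{lemma}
\begin{proof}
To give $(E,S_\bullet,\phi)$ of type $\tau$ is to make the following choices in turn, subject to the open condition that $E$ be a semistable bundle:
\begin{enumerate}
\item a chain $M_1\subset\dots\subset M_4$, and an extension $M$ of $M_1\otimes\omega$ by $M_4$;
\item an inclusion $M_3\subset S_1$, which determines the pushout $S'$;
\item a factorization $S'\hookrightarrow S_2\twoheadrightarrow M_2\otimes\omega$ of the composite
\[
S'\to M/M_3\to M_1\otimes\omega\subset M_2\otimes\omega;
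\]
\item a factorization $S_2\hookrightarrow E\twoheadrightarrow M\otimes\omega$ of $S_2\to M_2\otimes\omega\subset M\otimes\omega$.
\end{enumerate}
By Lemma \ref{count}, the stack of these data has dimension at most
\begin{multline*}
-\sum_{j\leqslant4}\chi(P_j,M_j)-\chi(P_5,M_4)-\chi(S_1/M_3,S_1)\\
-\chi(S_2/S',S'')-\chi(G_3,\ker\phi).
\end{multline*}
Subtracting this from $\dim\cL$ and using Serre duality gives $\Delta_1+\Delta_2$, where
\begin{align*}
\Delta_1&=-\chi(M_3,S_1)-\chi(M/M_3,S_2)+\chi(M_2,G_2)+\chi(M,G_3),\\
\Delta_2&=\sum_{j\leqslant4}\chi(P_j,M_j)+\chi(P_5,M_4)-\chi(M_2,M/M_3).
\end{align*}
We have $\chi(P_j,A)=\rho_j\nd A-x_j\rk A$ and $\chi(P_i,P_j)=\rho_ix_j-\rho_jx_i-\bg\rho_i\rho_j$. Using $x_5-x_1=2t\bg$, we find
\begin{align*}
\Delta_1={}&(\rho+u-v)\delta_1+(\rho+v-u)\delta_2+(n_1-n_3)\sum_jx_j+n_2y,\\
\Delta_2={}&(v-u)\sum_jx_j-vx_1+ux_5-my\\
&+\bg\big(o-\rho r+2uv+w(t+u+v)\big).
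\end{align*}
Their sum is $\Delta$.
\end{proof}

\begin{lemma}\label{ineq}
If \eqref{I} and \eqref{II} hold, then $\Delta\geqslant(g+1)o$ for every type that occurs. If they all hold strictly, then $\Delta>(g+1)o$.
\end{lemma}
\begin{proof}
We must show $\Delta-\bg o\geqslant2o$. Each case below uses one of the hypotheses with a positive coefficient, which gives the strict version.

The sheaf $M_j$ is a subsheaf of $E$, and $(M/M_j)\otimes\omega$ is a quotient of $E$. By semistability,
\[
\sum_{i\leqslant j}x_i\leqslant\bg\sum_{i\leqslant j}\rho_i,\qquad\sum_{i>j}x_i\geqslant-\bg\sum_{i>j}\rho_i .
\]
Applying summation by parts to the negative and positive parts of a nondecreasing sequence, we obtain
\begin{equation}\label{abel}
\sum_jc_jx_j\geqslant-\bg\sum_j\rho_j|c_j|\qquad\text{whenever }c_1\leqslant\dots\leqslant c_5 .
\end{equation}

\medskip
\noindent\emph{Case 1: $h:=f_2-w\geqslant0$.} The coefficients of the $x_j$ in Lemma \ref{Delta} are
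\[
(c_1,\dots,c_5)=(a-v-h,\ a-h,\ a,\ a+h,\ a+u+h).
\]
They are nondecreasing, and lie between
\[
c_-=s_1-k_1=a-2v-t-f_2\quad\text{and}\quad c_+=s_2-k_2=a+2u+t+f_2 .
\]
Moreover $\sum\rho_j=\rho$ and $2\sum\rho_jc_j=(\rho+u-v)c_-+(\rho+v-u)c_+$. Convexity of the absolute value gives
\[
2\sum_j\rho_j|c_j|\leqslant(\rho+u-v)|c_-|+(\rho+v-u)|c_+| .
\]
Now \eqref{I} says that $2\delta_1\geqslant\bg(r+|c_-|)+2(r-1)$, and likewise for $\delta_2$ and $c_+$. Together with \eqref{abel}, this gives $\Delta-\bg o\geqslant2\rho(r-1)$, which is at least $2o$ by \eqref{o}.

\medskip
\noindent\emph{Case 2: $w>f_2$.} Put $z'=-\nd S'\geqslant0$ and $z''=-\nd S''\geqslant0$. From $S'/S_1=M/M_3$ and $S_2/S''=M_2\otimes\omega$ we get
\[
y=\delta_1+\delta_2+(2t+u+v)\bg-z'-z'' .
\]
By \eqref{abel},
\[
a\sum_jx_j-vx_1+ux_5\geqslant-\bg\big(\rho|a|+t(u+v)\big).
\]
Let $q'=u+f_2$ and $q''=u+t$; these are the ranks of $S_2/S'$ and $S_2/S''$. Let $J(q)=q\delta_1+(n_2-q)\delta_2$. Substitution in Lemma \ref{Delta} gives $\Delta-\bg o\geqslant R-\bg B$, where
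\begin{align*}
R&=J(q')+J(q'')+t(\delta_1+\delta_2)+(w-f_2)(z'+z''),\\
B&=\rho(r+|a|)+t(2u+2v+w)-q'(n_2-q')-q''(n_2-q'').
\end{align*}
It remains to prove $R\geqslant\bg B+2o$.

Put $\Pi(q)=(n_3+q)(r-n_3-q)$ and $H(q)=\Pi(q)-q(n_2-q)$. The function $H$ is affine in $q$. Inequality \eqref{II} with $k=k_2+q$, and inequality \eqref{I}, give
\begin{align}
J(q)&\geqslant\bg H(q)+\Pi(q)\qquad(1\leqslant q\leqslant n_2),\label{J}\\
\delta_1+\delta_2&\geqslant\bg(r+n_2)+2(r-1).\label{sum}
\end{align}
We also have
\begin{equation}\label{Pi}
\begin{aligned}
\Pi(q')&=(m+f_2+f_3)(m+t+f_1),\\
\Pi(q'')&=(m+t+f_3)(m+f_2+f_1).
\end{aligned}
\end{equation}
So for $q$ between $q'$ and $q''$, both factors of $\Pi(q)$ are at least $m$, and $\Pi(q)\geqslant m(r-m)$.

\smallskip
\noindent\emph{Case 2a: $t=0$.} Here $\rho=m$ and $o=m(r-m)$. Let $A_q$ be the larger factor of $\Pi(q)$. For $(q,z)=(q',z')$ or $(q'',z'')$, we claim that
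\[
J(q)+(w-f_2)z\geqslant\bg\big(\rho A_q-q(n_2-q)\big)+o .
\]
For $q\geqslant1$ this follows from \eqref{J}. If $q=0$, then $S'$ or $S''$ respectively has finite colength in $S_2$, so $z\geqslant\delta_2$. The left side is then at least $(n_2+w-f_2)\delta_2=\rho\delta_2$, and the claim follows from \eqref{I}. By \eqref{Pi},
\[
A_{q'}+A_{q''}\geqslant2m+f_2+2\max(f_1,f_3)=r+|a| .
\]
Adding the two instances of the claim gives $R\geqslant\bg B+2o$.

\smallskip
\noindent\emph{Case 2b: $t\geqslant1$ and $q'+q''\geqslant2$.} If $q'\geqslant1$, apply \eqref{J} to $q'$ and $q''$. If $q'=0$, apply it to $1$ and $q''-1$. Since $J$ and $H$ are affine, in both cases we get, using \eqref{sum},
\[
R\geqslant\bg\big(H(q')+H(q'')+t(r+n_2)\big)+2m(r-m)+2t(r-1).
\]
The last two terms add up to at least $2o$. By \eqref{Pi},
\begin{align*}
\Pi(q')+\Pi(q'')&\geqslant2m^2+2m(t+f_1+f_2+f_3)+t(f_1+f_3)\\
&\geqslant m(r+|a|)+t(m+|a|).
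\end{align*}
As $m+n_2\geqslant2u+2v+w$, the coefficient of $\bg$ is at least $B$.

\smallskip
\noindent\emph{Case 2c: $t=1$ and $u=f_2=0$.} This is the only remaining possibility. Here $q'=0$, $q''=1$ and $z'\geqslant\delta_2$. The line bundle $\phi(S_2)$ contains the nonzero sheaf $\phi^2(E)\otimes\omega^{-1}$, and $\phi^2(E)$ is a quotient of $E$. So $\nd\phi(S_2)\geqslant-2\bg$, that is, $z''\geqslant\delta_2-2\bg$. Since $w\geqslant1$ and $n_2+w=m$, we obtain
\[
R+2\bg\geqslant J(1)+(\delta_1+\delta_2)+(m+1)\delta_2 .
\]
Put $f=\max(f_1,f_3)$, and bound the three terms by \eqref{J}, \eqref{sum} and \eqref{I}. The resulting coefficients of $\bg$ are at least
\[
m(m+1+f)-v,\qquad2m+2+v+f,\qquad(m+1)(m+f).
\]
Their sum is $2(m+1)(m+1+f)=B+2$. The remaining terms add up to at least $m(r-m)+(m+3)(r-1)\geqslant2o$.
\end{proof}

\begin{theorem}\label{main}
Let $E$ be semistable. If \eqref{I} and \eqref{II} hold, then $\Q^{k_1,k_2}_{d_1,d_2}(E)$ is a nonempty local complete intersection of pure dimension $N$. If they all hold strictly, it is integral.
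\end{theorem}
\begin{proof}
Inequality \eqref{I} implies $\delta_i\geqslant gk_i$, so $\pi$ is surjective by Lemma \ref{nonempty}. Nilpotency is a closed condition, and $o(\phi)$ can only drop under specialization. So Lemma \ref{clifford} gives $\dim(\overline{\varpi(Z_\tau)}\cap T_p^*T)\leqslant(g+1)o$ for every $p$. By Lemmas \ref{Delta} and \ref{ineq}, Proposition \ref{micro} applies with $b=N$, and with $b=N-1$ in the strict case.

Thus $R^j\pi_*\FF$ is a local system for $j>2N$. It vanishes, since the general fiber has dimension $N$. A projective scheme of dimension $n$ has $H^{2n}\neq0$, so every fiber has dimension $N$. This proves the first assertion, and shows that $\pi$ is flat.

In the strict case, $R^0\pi_*\FF$ and $R^{2N}\pi_*\FF$ are also local systems. The fibers are then connected, by Lemma \ref{connected}. The general fiber is smooth, hence irreducible, so $R^{2N}\pi_*\FF$ has rank one. Therefore every fiber is irreducible.

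Finally, take $\FF=\mathbb Z/\ell$ for a prime $\ell$. As $\pi$ is flat, there is a trace morphism $R^{2N}\pi_*\FF\to\FF$, which on each stalk is multiplication by the generic multiplicity of the fiber \cite[XVIII, 2.9]{SGA4}. It is a morphism of rank one local systems and an isomorphism at a general point, hence at every point. So the multiplicity of each fiber is prime to every $\ell$, and equals $1$. A generically reduced local complete intersection is reduced.
\end{proof}

\begin{corollary}\label{normal}
Let $E$ be semistable. Suppose that $\delta_1,\delta_2$ satisfy \eqref{I} and \eqref{II} strictly after $(r,k_1,k_2)$ is replaced by $(2r,k_1+r,k_2+r)$. Then $\Q(E)$ is irreducible and normal. This holds, for example, if $\delta_1,\delta_2\geqslant2gr(r-k_2)/(k_1-k_2)$.
\end{corollary}
\begin{proof}
Put $\chi=\chi(S_2,E)$. By Theorem \ref{main}, the chains $S_1\subset S_2\subset E\oplus E$ form an integral scheme of dimension $N+\chi$. Let $U$ be the open subset where the first projection is injective on $S_2$. It surjects onto $\Q(E)$, which is nonempty by Lemma \ref{nonempty}, and the fibers are the spaces $\Hom(S_2,E)$. So $\Q(E)$ is irreducible.

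Over the closed set $Y\subset\Q(E)$ where $\Ext^1(S_2,E)\neq0$, the fibers have dimension at least $\chi+1$. Since $\dim\Q(E)\geqslant N$, we have $Y\neq\Q(E)$. The preimage of $Y$ is then a proper closed subset of $U$, and so $\dim Y\leqslant N-2$. Outside $Y$ we have $\Hom(E,S_2\otimes\omega)=0$, and $\Q(E)$ is smooth of dimension $N$ by Lemma \ref{higgs}. Serre's criterion completes the proof.
\end{proof}

\section{Nested Quot schemes of the trivial bundle}

\begin{theorem}\label{sharp}
Let $E=\O_C^{\oplus r}$, $k_1\leqslant r-2$ and $d_1,d_2\geqslant0$. If $\dim\Q(E)=N$, then \eqref{I} and \eqref{II} hold. If moreover $\Q(E)$ is irreducible, they all hold strictly.
\end{theorem}
\begin{proof}
For a subspace $W\subset\C^r$, put $W_C=W\otimes\O_C\subset E$. Consider the schemes of pairs $(W,S_\bullet)$ defined by the following conditions:
\begin{enumerate}
\item[(a)] $\dim W=1$ and $W_C\subset S_i$;
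\item[(b)] $\operatorname{codim}W=b$ and $S_i\subset W_C$;
\item[(c)] $\operatorname{codim}W=k$ and $S_1\subset W_C\subset S_2$, where $k_2<k\leqslant k_1$.
\end{enumerate}
Each is a tower of two relative Quot schemes over a Grassmannian. A relative Quot scheme over an irreducible base $Y$ has dimension at least $\dim Y+\chi(\text{kernel},\text{quotient})$ at every point \cite[I.5.17]{Kol}; see also \cite[Section 2]{RS}. So each scheme has dimension at least $N-\epsilon$ at every point, where respectively
\begin{align*}
\epsilon&=d_i-k_i\bg-(r-1),\\
\epsilon&=b\,(d_i-s_i\bg-r+b),\\
\epsilon&=(k-k_2)d_1+(k_1-k)d_2-gk(r-k)+\bg(k-k_2)(k_1-k).
\end{align*}

Call a pair \emph{exact} if $W=H^0(S_i)$ in (a), if $W$ is the smallest subspace with $S_i\subset W_C$ in (b), and if $W=H^0(S_2)$ in (c). The exact pairs form an open set, on which the projection to $\Q(E)$ is injective. So if $\dim\Q(E)=N$ and an exact pair exists, then $\epsilon\geqslant0$. If in addition $\Q(E)$ is irreducible and the projection, which is proper, is not surjective, then $\epsilon>0$. We now exhibit the required points.

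First consider the split chains
\[
S_1=\bigoplus_{j\leqslant s_1}\O_C(-D_j')\ \subset\ S_2=\bigoplus_{j\leqslant s_2}\O_C(-D_j),\qquad D_j'\geqslant D_j\geqslant0 .
\]
They exist for all $d_1,d_2\geqslant0$, and they give exact pairs in (b) with $b=k_i$. Hence $d_i\geqslant gs_i\geqslant s_i$. We can therefore take all the divisors nonzero, so that $H^0(S_2)=0$. Thus the projections in (a) and (c) are not surjective. Since $s_1\geqslant2$, we can also take $D_1=D_1'=0$ and all the other divisors nonzero. This gives exact pairs in (a). So $d_i\geqslant k_i\bg+r-1$, strictly if $\Q(E)$ is irreducible.

In particular $d_1,d_2\geqslant g+k_1$. Choose a line bundle $A$ of degree $g+k_1$, and $k_1+1$ linearly independent sections $\sigma_{s_1},\dots,\sigma_r$ of $A$. Let $\varepsilon_1,\dots,\varepsilon_r$ be the standard basis of $\C^r$. Let $S_1$ be generated by $\varepsilon_1,\dots,\varepsilon_{s_1-1}$ and the image of $\sum_j\sigma_j\varepsilon_j:A^{-1}\to E$. Let $S_2$ be generated by $S_1$ and $\varepsilon_{s_1+1},\dots,\varepsilon_{s_2}$. Both quotients have degree $g+k_1$. Raise these degrees to $d_1,d_2$ as in Lemma \ref{nonempty}, which does not change the saturations.

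The resulting $S_1$ lies in no proper $W_C$, so the projections in (b) with $b=1$ are not surjective. The same construction with $\sigma_r$ replaced by $0$ gives exact pairs in (b) with $b=1$, for both values of $i$. So $d_i\geqslant s_i\bg+r-1$, strictly if $\Q(E)$ is irreducible. This completes the proof of \eqref{I}.

Finally, $d_2\geqslant s_2\geqslant k-k_2\geqslant1$. So in (c) we may take $S_2/W_C$ to be a direct sum of $k-k_2$ line bundles of negative degree, and $S_1$ to be any subsheaf of $W_C$ of rank $s_1$ and degree $-d_1$. This pair is exact. Hence \eqref{II} holds, strictly if $\Q(E)$ is irreducible.
\end{proof}

\end{document}
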